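\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\newtheorem{keycor}[keythm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:sparse}}
\newtheorem*{thmB}{Theorem \ref{thm:products}}
\newtheorem*{thmC}{Theorem \ref{thm:converse}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{qn}{Question}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
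\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\eps}{\varepsilon}

\title{The extent of detectability in power subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety of groups is detectable in power subgroups if it contains a group $G$ whenever it contains $G^m$ and $G^n$ for some coprime $m$ and $n$.
Gardam proved that locally nilpotent varieties are detectable and that the metabelian variety is not.
We extend his positive theorem to two exact criteria.
Among varieties whose finitely generated groups are virtually solvable, we characterize those all of whose subvarieties are detectable, in terms of a directed graph on the primes.
We also decide detectability for every product of locally nilpotent varieties followed by a Burnside variety; in particular, the law $[x_1^e, \dots, x_{c+1}^e]$ is always detectable.
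In the opposite direction, we show that a non-trivial detectable law forces every solvable or residually finite group satisfying it to be nilpotent-by-(finite exponent).
\end{abstract}

\maketitle

\section{Introduction}

Which laws can be verified in a group $G$ by verifying them in two of its power subgroups $G^m = \gen{g^m : g \in G}$?
The question was raised by Gardam \cite{Gar17}, following work of Venkataraman \cite{Ven16} on the commutative law.

It is best stated for varieties.
We write $\cA$ for the variety of abelian groups, $\cA_e$ for the abelian groups of exponent dividing $e$, $\cB_e$ for all groups of exponent dividing $e$, and $\cN_c$ for the nilpotent groups of class at most $c$.
The product $\cU\cV$ consists of the groups with a normal subgroup in $\cU$ and quotient in $\cV$, so that $G \in \cV\cB_m$ means $G^m \in \cV$.

\begin{defn}[\cite{Gar17}]
A variety $\cV$ is \emph{detectable} (in power subgroups) if $\cV\cB_m \cap \cV\cB_n = \cV$ for all coprime positive integers $m$ and $n$.
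A law is detectable if the variety it defines is.
\end{defn}

The main theorem of \cite{Gar17} is that every locally nilpotent variety is detectable.
The same paper observes that $\cB_e$ is detectable, and shows that the metabelian variety $\cA\cA$ is not, using a specific group with $(m,n) = (2,3)$.
It also records two laws for which detectability fails in the holomorphs $\Z_7 \rtimes \Z_6$ and $\Z_9 \rtimes \Z_6$, the first group being taken from \cite[Example 8.2]{NNN62}, and it asks for a classification of the detectable laws.
We know of no later progress on this problem.

Local nilpotency passes to subvarieties, so Gardam's theorem really says that \emph{every subvariety} of a locally nilpotent variety is detectable.
Our first result identifies what is responsible for this.

\begin{defn}
Let $p$ and $q$ be primes, possibly equal.
A finite group has the \emph{arrow} $q \to p$ if one of its $q$-elements normalizes, but does not centralize, one of its $p$-subgroups.
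A variety has an arrow if one of its finite groups does.
A finite group or a variety is \emph{sparse} if for each $p$ it has at most one arrow $q \to p$.
\end{defn}

A loop $p \to p$ records a non-abelian Sylow $p$-subgroup.
The other arrows are, up to reversal, the edges of the $N$-critical graph of Murashka and Vasil'ev \cite{MV15}.
We call a variety \emph{locally virtually solvable} if its finitely generated groups are virtually solvable.
This covers all locally nilpotent, all solvable and all locally finite varieties.

\begin{keythm}
\label{thm:sparse}
Let $\cV$ be a locally virtually solvable variety.
Then every subvariety of $\cV$ is detectable if and only if $\cV$ is sparse.
\end{keythm}

Gardam's theorem is the case in which all arrows are loops.
Other sparse varieties include $\cA\cA_q$ for each prime $q$, and the variety generated by the alternating group $A_5$.
The two holomorphs above exhibit the two ways of failing to be sparse: the first has arrows $2 \to 7$ and $3 \to 7$, and the second has $2 \to 3$ and $3 \to 3$.

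A variety can be detectable although some of its subvarieties are not.
Our second result gives many examples, including some that are not locally virtually solvable.
Let $\pi(\cV)$ be the set of primes $p$ with $\Z_p \in \cV$.

\begin{keythm}
\label{thm:products}
Let $k, e \geq 1$ and let $\cV_1, \dots, \cV_k$ be non-trivial locally nilpotent varieties.
Then $\cV_1 \cdots \cV_k \cB_e$ is detectable if and only if the following holds:
\begin{equation}
\tag{$*$}\label{eq:star}
\text{if $i<k$ and $p \in \pi(\cV_i) \cap \pi(\cV_{i+1} \cdots \cV_k \cB_e)$, then $\cV_{i+1}$ has $p$-power exponent.}
\end{equation}
In particular, $\cV\cB_e$ is detectable for every locally nilpotent variety $\cV$ and every $e \geq 1$.
\end{keythm}

The case $k = e = 1$ is again Gardam's theorem, and the case $\cA\cA\cB_1$ is the failure of the metabelian law.
The criterion is sensitive to small changes: $\cA\cB_6$ and $\cA_2\cA_2\cA_3$ are detectable, while $\cA\cA_6$ and $\cA_2\cA_3\cA_2$ are not.

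Our third result is an obstruction that applies to arbitrary varieties.
A variety is \emph{proper} if it is not the class of all groups.

\begin{keythm}
\label{thm:converse}
Let $\cV$ be a proper variety that contains $\cA_p\cA$ for some prime $p$.
Then for all coprime $m, n > 1$ there is a finite solvable group $G$ such that $G^m, G^n \in \cV$ but $G \notin \cV$.
\end{keythm}

The varieties containing no $\cA_p\cA$ are well understood through work of Groves \cite{Gro71}, Burns and Medvedev \cite{BM03}, and Traustason \cite{Tra05}.
Combining their theory with Theorems~\ref{thm:products} and~\ref{thm:converse} shows that, for solvable and residually finite groups, the varieties $\cN_c\cB_e$ are exactly as far as detectability reaches.

\begin{keycor}
\label{cor:extent}
For every non-trivial detectable law there are $c$ and $e$ such that all solvable groups and all residually finite groups satisfying the law lie in $\cN_c\cB_e$.
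A variety generated by virtually solvable groups is contained in a proper detectable variety if and only if it is contained in some $\cN_c\cB_e$.
\end{keycor}

We also obtain a complete answer for \emph{outer commutator laws}, the words built from distinct variables by nesting commutators.

\begin{keycor}
\label{cor:outer}
An outer commutator law is detectable if and only if it is equivalent to a nilpotency law $[x_1, \dots, x_{c+1}]$.
Every other outer commutator law, in particular the law for derived length at most $d$ with $d \geq 2$, fails to be detected for every coprime pair $m, n > 1$.
\end{keycor}

Section~\ref{sec:basic} collects the background we use, and Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}.
The positive half of Theorem~\ref{thm:products} is in Section~\ref{sec:positive}.
Theorem~\ref{thm:converse} and the corollaries are proved in Section~\ref{sec:converse}, and the negative half of Theorem~\ref{thm:products} in Section~\ref{sec:negative}.
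Section~\ref{sec:problems} describes what remains open.

\section{Basic notions}
\label{sec:basic}

Commutators are left-normed, with $[g,h] = g^{-1}h^{-1}gh$.
Throughout, $m$ and $n$ are coprime positive integers, so that $G = G^m G^n$ for every group $G$.
If a prime $q$ does not divide $m$, then every $q$-element of $G$ lies in $G^m$.

\subsection{Varieties}

Our reference is \cite{Neu67}.
We write $\cV(G)$ for the verbal subgroup of $G$ defined by $\cV$.
Thus $(\cU\cV)(G) = \cU(\cV(G))$, and $G \in \cU\cV$ if and only if $\cV(G) \in \cU$.
The class $\cV\cB_m \cap \cV\cB_n$ is a variety containing $\cV$, and in particular is closed under subgroups and quotients.

If $\cV$ has finite exponent, then $\pi(\cV)$ is the set of primes dividing the exponent.
Otherwise $\cV$ contains $\cA$ and $\pi(\cV)$ is the set of all primes.
In both cases $\cA_p \subseteq \cV$ for $p \in \pi(\cV)$.

Free groups are residually finite $p$-groups, and every finite $p$-group embeds in a unitriangular group $\UT_d(\F_p)$.
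Hence, for each prime $p$, a proper variety omits $\UT_d(\F_p)$ for some $d$.

We quote two substantial results.

\begin{thm}[B.~H., H. and P.~M. Neumann; Shmel'kin; see {\cite[Chapter 2]{Neu67}}]
\label{thm:monoid}
The proper varieties form a free monoid under multiplication.
In particular, products of proper varieties are proper, and for proper varieties $\cX\cY = \cX\cY'$ implies $\cY = \cY'$.
\end{thm}

\begin{thm}[Traustason \cite{Tra05}, in the form stated in {\cite[Theorem 1.2]{Mor18}}]
\label{thm:dichotomy}
If a variety $\cV$ contains $\cA_p\cA$ for no prime $p$, then there are $c$ and $e$ such that every finitely generated virtually solvable group in $\cV$ lies in $\cN_c\cB_e$.
\end{thm}

The second of these lets us pass from finite groups to all groups.
The finite index argument below is adapted from \cite[\S 3]{Gar17}.

\begin{lem}
\label{lem:finite}
Let $\cV$ be a locally virtually solvable variety that contains $\cA_p\cA$ for no prime $p$.
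If every finite group in $\cV\cB_m \cap \cV\cB_n$ lies in $\cV$, then $\cV\cB_m \cap \cV\cB_n = \cV$.
\end{lem}

\begin{proof}
It suffices to consider a finitely generated $G \in \cV\cB_m \cap \cV\cB_n$.
Recall that a finitely generated virtually solvable torsion group is finite \cite[5.4.11]{Rob96}.
The group $G/G^m$ is a quotient of $G^n$, so it lies in $\cV$ and is therefore finite.
Thus $G^m$ is a finitely generated group in $\cV$.
By Theorem~\ref{thm:dichotomy} its subgroup $(G^m)^e$ is nilpotent for some $e$, and this subgroup has finite index by the same fact.
So $G$ is finitely generated and virtually nilpotent, hence residually finite.
Its finite quotients lie in $\cV$, and so does $G$.
\end{proof}

\subsection{Finite groups}

The following standard facts can be found in \cite[Chapters 3--5]{Isa08}.

\begin{itemize}
\item \emph{Coprime action.} Let a finite $p'$-group $Q$ act non-trivially on a finite $p$-group $P$. Then $Q$ acts non-trivially on $P/\Phi(P)$, and $[P,Q,Q] = [P,Q] \neq 1$. If $P$ is abelian, then $P = [P,Q] \times C_P(Q)$.
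\item \emph{Transfer.} If a finite group $C$ has abelian Sylow $p$-subgroups, then $C' \cap Z(C)$ has order prime to $p$.
\item \emph{Frobenius' theorem}, in our language. A finite group with no arrow $q \to p$ for $q \neq p$ has a normal $p$-complement.
\end{itemize}

For non-solvable groups we also need the following.

\begin{thm}[Walter \cite{Wal69}]
\label{thm:walter}
Let $S$ be a non-abelian finite simple group with an abelian Sylow $2$-subgroup $T$.
Then either $S \cong \PSL_2(r)$ for a prime power $r \geq 4$, or $S$ is the Janko group $J_1$ or a group of Ree type.
In the last two cases $N_S(T)/C_S(T)$ has order $21$.
\end{thm}

\section{Sparse varieties are detectable}
\label{sec:sparse}

We first show that a group can have no arrows beyond those of its coprime power subgroups.

\begin{lem}
\label{lem:arrows}
Let $G$ be a finite group.
Every arrow of $G$ is an arrow of $G^m$ or of $G^n$.
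\end{lem}

\begin{proof}
Let the $q$-element $x$ normalize but not centralize the $p$-subgroup $P$.
We may assume that $q \nmid m$, so that $x \in G^m$.
If $q = p$, then also $P \leq G^m$.
If $q \neq p$, then $[P,\gen{x}]$ is a $p$-subgroup of the normal subgroup $G^m$.
It is normalized by $x$, and by coprime action it is not centralized by $x$.
\end{proof}

The next proposition is the main step.

\begin{prop}
\label{prop:monolithic}
Let $G$ be a sparse finite group with a unique minimal normal subgroup $M$.
Then $G$ is generated by its $q$-elements for some prime $q$.
\end{prop}

\begin{proof}
Note that if $G$ has the arrow $q \to p$, then by sparseness $N_G(P)/C_G(P)$ is a $q$-group for every $p$-subgroup $P$.

\emph{Suppose first that $M$ is a $p$-group.}
If there is no arrow $q \to p$ with $q \neq p$, then $G$ has a normal $p$-complement.
This does not contain $M$, so it is trivial and $G$ is a $p$-group.

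Otherwise there is an arrow $q \to p$ with $q \neq p$, and hence no loop at $p$.
Put $C = C_G(M)$, so that $G/C$ is a $q$-group.
The Sylow $p$-subgroups of $C$ are abelian and $M \leq Z(C)$, so $M \not\leq C'$ by transfer.
Hence $C' = 1$.
The $p'$-part of $C$ is normal in $G$ and so is trivial too.
Thus $G = C \rtimes Q$, where $C$ is an abelian $p$-group and $Q$ is a non-trivial $q$-group acting faithfully on $M$.
In the decomposition $C = [C,Q] \times C_C(Q)$ both factors are normal in $G$ and the first is non-trivial, so the second is trivial.
Therefore $G = [C,Q]Q$ is generated by the conjugates of $Q$.

\emph{Suppose now that $M = S_1 \times \dots \times S_k$}, with each $S_i$ isomorphic to a non-abelian simple group $S$.
Let $p$ divide $|S|$.
By Frobenius' theorem, $S$ has an arrow $f(p) \to p$ with $f(p) \neq p$.
The prime $f(p)$ divides $|S|$, and this is the only arrow of $G$ into $p$.
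Let $P$ be a Sylow $p$-subgroup of $M$.
The Frattini argument gives $G = M N_G(P)$, so
\begin{equation}
\label{eq:frattini}
G / M C_G(P) \text{ is an $f(p)$-group.}
\end{equation}
As $P$ meets each $S_i$ non-trivially, $M C_G(P)$ normalizes each $S_i$.
So the transitive permutation group that $G$ induces on the $S_i$ is an $f(p)$-group, for every prime $p$ dividing $|S|$.
Since $f(f(p)) \neq f(p)$, that group is trivial.
Thus $k = 1$ and $S \leq G \leq \operatorname{Aut} S$.

There is no loop at $2$, so Theorem~\ref{thm:walter} applies to $S$.
Sparseness excludes having both $3 \to 2$ and $7 \to 2$, so $S = \PSL_2(r)$ and $\operatorname{Aut} S = \mathrm{P\Gamma L}_2(r)$.
Now let $p$ be the characteristic of $\F_r$, and take $P$ to be the group of translations $z \mapsto z + b$ of the projective line.
An element of $\mathrm{P\Gamma L}_2(r)$ that centralizes $P$ fixes $\infty$, so it has the form $z \mapsto \lambda z^\sigma + \mu$ with $\sigma$ a field automorphism.
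It satisfies $\lambda b^\sigma = b$ for all $b$, and so it is a translation.
Hence $C_G(P) \leq S$, and by \eqref{eq:frattini} the quotient $G/S$ is a $q$-group for $q = f(p)$.
The subgroup generated by the $q$-elements of $G$ is normal and non-trivial, so it contains $S$.
Its index is then both a power of $q$ and prime to $q$, so it is $G$.
\end{proof}

\begin{cor}
\label{cor:sparse_finite}
Let $\cV$ be any sparse variety.
Then every finite group in $\cV\cB_m \cap \cV\cB_n$ lies in $\cV$.
\end{cor}

\begin{proof}
A finite group is a subdirect product of quotients that have a unique minimal normal subgroup, so we may assume that our group $G$ has this property.
It is sparse by Lemma~\ref{lem:arrows}.
Proposition~\ref{prop:monolithic} now gives $G = G^m$ or $G = G^n$.
\end{proof}

For the converse, we realize each arrow by a linear action and then take a tensor product.

\begin{lem}
\label{lem:realize}
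If a variety $\cV$ has the arrow $q \to p$, then there is a finite $\F_p$-vector space $M_q$ with an automorphism $s_q$ of order $q$ such that $M_q \rtimes \gen{s_q} \in \cV$.
\end{lem}

\begin{proof}
Suppose $q \neq p$, and let $x$ and $P$ witness the arrow.
Then $x$ acts non-trivially on $M_q = P/\Phi(P)$.
Factor out of $P\gen{x}$ the subgroup $\Phi(P)$ and the powers of $x$ acting trivially on $M_q$.
The required group is a subgroup of the result.

Suppose $q = p$.
Then $\cV$ contains a finite $p$-group $L$ of class exactly $2$, and we show that $\UT_3(\F_p) \cong \F_p^2 \rtimes \Z_p$ satisfies every law of $L$.
Modulo the third term of the lower central series, such a law has the form $\prod_i x_i^{a_i} \prod_{i<j} [x_i,x_j]^{b_{ij}}$.
Setting all variables but one equal to $1$ shows that the exponent of $L$ divides each $a_i$.
Doing the same for all but two shows that $p$ divides each $b_{ij}$.
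The exponent of $L$ is divisible by $p$, and by $4$ if $p = 2$.
As $\UT_3(\F_p)$ has class $2$, derived subgroup of order $p$, and exponent $p$ (or $4$ if $p=2$), it satisfies the law.
\end{proof}

\begin{prop}
\label{prop:two_arrows}
Let $\cV$ be any variety with arrows $q \to p$ and $r \to p$, where $q \neq r$.
Then $\cV$ has a subvariety that is not detectable.
\end{prop}

\begin{proof}
We may assume $q \neq p$.
Let $\cU$ be the subvariety of $\cV$ defined by the additional law $w = [x_1, x_2, x_3^q, x_4^r]$.
In the notation of Lemma~\ref{lem:realize}, put
\[
M = M_q \otimes_{\F_p} M_r, \qquad s = s_q \otimes 1, \qquad t = 1 \otimes s_r, \qquad G = M \rtimes (\gen{s} \times \gen{t}).
\]
The group $M\gen{s}$ embeds in a direct power of $M_q \rtimes \gen{s_q}$, so it lies in $\cV$.
It satisfies $w$, because its commutators and $q$-th powers lie in the abelian group $M$.
Similarly $M\gen{t} \in \cU$, using $r$-th powers.
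Since $G^r \leq M\gen{s}$ and $G^q \leq M\gen{t}$, we have $G \in \cU\cB_q \cap \cU\cB_r$.

For $v \in M$, the element $w(v,s,t,s)$ is the image of $v$ under the linear map
\[
(s-1)(t^q-1)(s^r-1) = (s_q - 1)(s_q^r - 1) \otimes (s_r^q - 1).
\]
The first tensor factor is non-zero, since $s_q$ has a primitive $q$-th root of unity as an eigenvalue.
The second is non-zero, since $s_r$ has order $r \neq q$.
So $G \notin \cU$.
\end{proof}

\begin{thmA}
Let $\cV$ be a locally virtually solvable variety.
Then every subvariety of $\cV$ is detectable if and only if $\cV$ is sparse.
\end{thmA}

\begin{proof}
Proposition~\ref{prop:two_arrows} gives one direction.
Suppose that $\cV$ is sparse and let $\cU \subseteq \cV$.
Then $\cU$ is sparse and locally virtually solvable.
It contains no $\cA_p\cA$, because $\Z_p \wr \Z_q \in \cA_p\cA$ has the arrow $q \to p$ for every $q$.
Now apply Corollary~\ref{cor:sparse_finite} and Lemma~\ref{lem:finite}.
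\end{proof}

\begin{eg}
In a finite group from $\cA\cA_q$, the elements of order prime to $q$ form an abelian normal subgroup.
So every arrow of $\cA\cA_q$ starts at $q$, and this variety is sparse.
\end{eg}

\begin{eg}
The variety generated by a finite group $G$ is locally finite, and its finite groups are quotients of subgroups of finite direct powers of $G$.
It has the same arrows as $G$ (compare \cite{MV15}).
Indeed, an arrow of a direct power is visible in some coordinate.
If $\bar{x}$ and $\bar{P}$ witness an arrow of $K/N$, take a Sylow $p$-subgroup $P$ of the preimage of $\bar{P}$.
By the Frattini argument $\bar{x}$ lifts to a $q$-element of $N_K(P)$, which does not centralize $P$.

So all subvarieties of the variety generated by $G$ are detectable exactly when $G$ is sparse.
This is the case for $A_5$, whose arrows are $3 \to 2$, $2 \to 3$ and $2 \to 5$.
\end{eg}

\section{Locally nilpotent-by-Burnside varieties are detectable}
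\label{sec:positive}

To prove that $\cU\cW$ is detectable, we compare $\cW(G)$ with $\cW(G^m)$ one prime at a time.
The following property makes the comparison possible.

\begin{defn}
A variety $\cW$ is \emph{$p$-stable} if the following holds for all $m$ prime to $p$: whenever $G^m \in \cW$ and $\cW(G)$ is a locally finite $p$-group, $G \in \cW$.
\end{defn}

\begin{lem}
\label{lem:stable}
Let $p$ be a prime.
\begin{enumerate}
\item The variety $\cB_e$ is $p$-stable for every $e$.
\item If $p \notin \pi(\cW)$, then $\cW$ is $p$-stable.
\item If $\cX$ is locally finite of $p$-power exponent and $\cY$ is $p$-stable, then $\cX\cY$ is $p$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
In each case let $G$ and $m$ be as in the definition.

(1) For $g \in G$, the element $g^e$ has $p$-power order and $(g^e)^m = (g^m)^e = 1$. So $g^e = 1$.

(2) The $p$-group $\cW(G)$ lies in $G^m$, which has no element of order $p$.

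(3) The group $\cY(G)$ is an extension of $(\cX\cY)(G)$ by a group in $\cX$, so it is a locally finite $p$-group.
Applying $p$-stability of $\cY$ to $G/\cY(G^m)$ gives $\cY(G) = \cY(G^m)$, and this group lies in $\cX$.
\end{proof}

\begin{prop}
\label{prop:extension}
Let $\cU$ be a locally nilpotent variety.
Let $\cW$ be a detectable variety of finite exponent that is $p$-stable for every $p \in \pi(\cU)$.
Then $\cU\cW$ is detectable.
\end{prop}

\begin{proof}
Suppose $G^m, G^n \in \cU\cW$, and put
\[
H = \cW(G), \qquad H_1 = \cW(G^m), \qquad H_2 = \cW(G^n).
\]
These subgroups are normal in $G$, with $H_1, H_2 \in \cU$, and we must show that $H \in \cU$.
Detectability of $\cW$, applied to $G/H_1H_2$, gives $H = H_1H_2$.
So $H$ is locally nilpotent by the Hirsch--Plotkin theorem \cite[12.1.2]{Rob96}.
The group $G/H_1$ has finite exponent, so $H/H_1$ is the direct product of its primary components, each of which is locally finite.

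We claim that $H/H_1$ has no element of order $p$ if $p \nmid m$.
When $p \notin \pi(\cU)$, this holds because $H/H_1$ is a quotient of $H_2 \in \cU$.
When $p \in \pi(\cU)$, let $K/H_1$ be the product of the components of $H/H_1$ for the primes other than $p$.
Then $K$ is normal in $G$, we have $(G/K)^m \in \cW$, and $\cW(G/K) = H/K$ is a locally finite $p$-group.
By $p$-stability $H = K$, which proves the claim.
The same claim holds for $H/H_2$ and $n$.

We finish as in \cite[\S 3]{Gar17}.
A finitely generated subgroup $L \leq H$ is nilpotent, so it is a subdirect product of finite quotients $L/N$ of prime power order.
Let $L/N$ be a $p$-group, and assume by symmetry that $p \nmid m$.
By the claim $L = (L \cap H_1)N$, so $L/N$ is a quotient of $L \cap H_1 \in \cU$.
Hence $L \in \cU$ for all such $L$, and $H \in \cU$.
\end{proof}

\begin{prop}
\label{prop:sufficient}
In the setting of Theorem~\ref{thm:products}, condition \eqref{eq:star} implies that $\cV_1 \cdots \cV_k\cB_e$ is detectable.
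In particular, $\cV\cB_e$ is detectable for every locally nilpotent $\cV$.
\end{prop}

\begin{proof}
Put $\cW_i = \cV_{i+1} \cdots \cV_k \cB_e$ for $0 \leq i \leq k$, so that $\cW_k = \cB_e$.
If some $\cV_{i+1}$ with $i \geq 1$ had infinite exponent, then any $p \in \pi(\cV_i)$ would violate \eqref{eq:star}.
So $\cW_i$ has finite exponent for $i \geq 1$.

We show by downward induction on $i \geq 1$ that $\cW_i$ is $p$-stable for all $p \in \pi(\cV_i)$.
For $i = k$ this is Lemma~\ref{lem:stable}(1).
Let $i < k$.
If $p \notin \pi(\cW_i)$, use Lemma~\ref{lem:stable}(2).
Otherwise $\cV_{i+1}$ has $p$-power exponent, so it is locally finite and $p \in \pi(\cV_{i+1})$.
Then $\cW_{i+1}$ is $p$-stable by induction, and Lemma~\ref{lem:stable}(3) applies to $\cW_i = \cV_{i+1}\cW_{i+1}$.

The variety $\cW_k = \cB_e$ is detectable, since $g^{me} = g^{ne} = 1$ implies $g^e = 1$.
Proposition~\ref{prop:extension} now shows in turn that $\cW_{k-1}, \dots, \cW_0$ are detectable.
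\end{proof}

\section{Detectable laws force virtual nilpotency}
\label{sec:converse}

Fix a prime $p$.
In this section, a \emph{ring} is a commutative $\F_p$-algebra with identity.
Let $T_d(R)$ be the group of upper triangular $d \times d$ matrices over a ring $R$ whose diagonal entries are units.
Testing laws on triangular matrices with indeterminate entries is an old device, going back to Magnus \cite{Mag39}.
The following example shows how we will use these groups.

\begin{eg}
Let $m, n > 1$ and $p \equiv 1 \pmod{mn}$.
Let $G \leq T_3(\F_p)$ consist of the matrices with diagonal $(a,1,b)$, where $a^m = b^n = 1$.
Then $G' = \UT_3(\F_p)$ is non-abelian.
The elements of $G^m$ have $a = 1$, so commutators in $G^m$ differ from the identity only in the last column, and they commute with each other.
Similarly, commutators in $G^n$ differ from the identity only in the first row.
So $G^m$ and $G^n$ are metabelian, while $G$ is not.
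\end{eg}

The general principle is that making two adjacent diagonal entries equal lowers the size of the matrices by one, as far as laws are concerned.
For $1 \leq j \leq d$, define subgroups
\[
C_j(R) = \{ g \in T_{d+1}(R) : g_{jj} = g_{j+1,j+1} \}, \qquad D_j(R) = \{ g \in T_{d+1}(R) : g_{j,j+1} = 0 \}.
\]

\begin{prop}
\label{prop:degenerate}
Let $\cV$ be a variety containing $T_d(R)$ for every ring $R$.
Then $\cV$ contains $C_j(R)$ for every ring $R$ and every $1 \leq j \leq d$.
\end{prop}

\begin{proof}
Let $w(x_1, \dots, x_s)$ be a law of $\cV$.
We prove it first for $D_j$, and then obtain $C_j$ as a limit of conjugates of $D_j$.

\emph{Step 1.}
For $1 \leq a \leq s$, let $X_a = \Delta_a + Y_a$ be a generic element of $D_j$.
That is, $\Delta_a$ is diagonal with indeterminate entries, and $Y_a$ is strictly upper triangular with indeterminate entries $y^{(a)}_{uv}$, except for a zero in position $(j,j+1)$.
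We work over $\Lambda[y]$, where $\Lambda$ is the ring of Laurent polynomials over $\F_p$ in the diagonal entries.

Since $X_a^{-1} = \sum_{l=0}^{d} (-\Delta_a^{-1}Y_a)^l \Delta_a^{-1}$, each entry of $w(X_1, \dots, X_s) - I$ is a $\Lambda$-linear combination of monomials
\[
y^{(a_1)}_{i_0 i_1} \, y^{(a_2)}_{i_1 i_2} \cdots y^{(a_l)}_{i_{l-1} i_l}, \qquad i_0 < i_1 < \dots < i_l, \quad l \geq 0.
\]
No such monomial has both $j$ and $j+1$ among its subscripts, since it would then contain a variable in position $(j,j+1)$.

Fix $i \in \{j, j+1\}$, and set to zero every variable $y^{(a)}_{uv}$ with $i \in \{u,v\}$.
The resulting matrices lie in a copy of $T_d(\Lambda[y]) \times T_1(\Lambda[y])$, which belongs to $\cV$.
So every monomial without the subscript $i$ has coefficient zero.
The two choices of $i$ account for all monomials, so $w(X_1, \dots, X_s) = I$.
By specialization, $w$ holds in $D_j(R)$ for every ring $R$.

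\emph{Step 2.}
Let $g_1, \dots, g_s \in C_j(R)$.
Define $\tilde{g}_a \in T_{d+1}(R[[\eps]])$ by adding $\eps\,(g_a)_{j,j+1}$ to the $(j+1,j+1)$ entry of $g_a$.
Over the Laurent series ring $R((\eps))$, conjugate by $u = I + \eps^{-1}E_{j,j+1}$, where $E_{j,j+1}$ is the matrix unit.
On the diagonal block in rows $j$ and $j+1$, the effect is
\[
\begin{pmatrix} 1 & -\eps^{-1} \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} t & y \\ 0 & t + \eps y \end{pmatrix}
\begin{pmatrix} 1 & \eps^{-1} \\ 0 & 1 \end{pmatrix}
=
\begin{pmatrix} t & 0 \\ 0 & t + \eps y \end{pmatrix}.
\]
So every $u^{-1}\tilde{g}_a u$ lies in $D_j(R((\eps)))$, and Step 1 gives $w(\tilde{g}_1, \dots, \tilde{g}_s) = I$.
This equation holds over the subring $R[[\eps]]$.
Putting $\eps = 0$ gives $w(g_1, \dots, g_s) = I$.
\end{proof}

\begin{thmC}
Let $\cV$ be a proper variety that contains $\cA_p\cA$ for some prime $p$.
Then for all coprime $m, n > 1$ there is a finite solvable group $G$ such that $G^m, G^n \in \cV$ but $G \notin \cV$.
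\end{thmC}

\begin{proof}
We have $T_2(R) \in \cA_p\cA$ for every ring $R$, while $\cV$ omits some unitriangular group over $\F_p$.
So there is a largest $d$ such that $T_d(R) \in \cV$ for all $R$, and $d \geq 2$.
Some law $w(x_1, \dots, x_s)$ of $\cV$ fails in $T_{d+1}$ over some ring.
It therefore fails on upper triangular matrices $X_1, \dots, X_s$ of size $d+1$ whose entries on and above the diagonal are independent indeterminates.
We view these as matrices over the group ring $\F_p[A]$, where $A$ is the free abelian group on the indeterminates.
Let $f \in \F_p[A]$ be a non-zero entry of $w(X_1, \dots, X_s) - I$.

Over any ring, define homomorphisms from $T_{d+1}$ to the group of units by
\[
\alpha(g) = g_{11}/g_{22}, \qquad \beta(g) = g_{33}/g_{22}.
\]
Their kernels are $C_1$ and $C_2$, which lie in $\cV$ by Proposition~\ref{prop:degenerate}.
The $2s$ elements $\alpha(X_a)$ and $\beta(X_a)$ form part of a basis of $A$.
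Let $\bar{A}$ be the finite quotient of $A$ obtained by killing the $m^N$-th power of each $\alpha(X_a)$ and the $n^N$-th power of every other element of this basis.
As $m, n > 1$, we can choose $N$ so large that the support of $f$ injects into $\bar{A}$.
Then $f$ has non-zero image in the finite ring $R = \F_p[\bar{A}]$.

For $i, j \geq 0$, consider the finite solvable group
\[
G_{i,j} = \{ g \in T_{d+1}(R) : \alpha(g)^{m^i} = \beta(g)^{n^j} = 1 \}.
\]
The group $G_{N,N}$ contains the images of the $X_a$, so it is not in $\cV$.
Choose $G = G_{i,j} \notin \cV$ with $i+j$ minimal.
Since $G_{0,j} \leq C_1(R)$ and $G_{i,0} \leq C_2(R)$, we have $i, j \geq 1$.
Now $G^m \leq G_{i-1,j}$ and $G^n \leq G_{i,j-1}$, and both of these lie in $\cV$ by minimality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extent}]
A proper detectable variety contains no $\cA_p\cA$, by Theorem~\ref{thm:converse}.
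By Theorem~\ref{thm:dichotomy}, its finitely generated virtually solvable groups all lie in a single $\cN_c\cB_e$.
As $\cN_c\cB_e$ is a variety, the same then holds for all its virtually solvable groups and all its residually finite groups.
This proves the first statement and one direction of the second.
For the other direction, $\cN_c\cB_e$ is proper, and it is detectable by Proposition~\ref{prop:sufficient}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:outer}]
An outer commutator word is non-trivial in the free group, so it defines a proper variety.
If one of its brackets has two entries that are both commutators, then it holds in all metabelian groups, and Theorem~\ref{thm:converse} applies.
Otherwise every bracket has a variable as one entry.
The verbal subgroup is then a term of the lower central series, so the law is equivalent to a nilpotency law and is detectable.
\end{proof}

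We can now also remove the hypothesis on $\cA_p\cA$ from Lemma~\ref{lem:finite}.

\begin{cor}
\label{cor:finite}
Let $\cV$ be a locally virtually solvable variety.
If $\cV\cB_m \cap \cV\cB_n \neq \cV$, then some finite group lies in $\cV\cB_m \cap \cV\cB_n$ but not in $\cV$.
\end{cor}

\begin{proof}
The hypotheses imply that $\cV$ is proper and that $m, n > 1$.
Use Theorem~\ref{thm:converse} if $\cV$ contains some $\cA_p\cA$, and Lemma~\ref{lem:finite} if it does not.
\end{proof}

\section{The remaining products are not detectable}
\label{sec:negative}

We show that the stability hypothesis in Proposition~\ref{prop:extension} cannot be dropped.
We start with a form of the familiar fact that no proper variety containing $\Z_p$ is closed under products of normal $p$-subgroups.

\begin{lem}
\label{lem:two_maximal}
Let $\cU$ be a proper variety and let $p \in \pi(\cU)$.
There is a finite $p$-group $L \notin \cU$ with two distinct maximal subgroups that lie in $\cU$.
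\end{lem}

\begin{proof}
The groups $\UT_d(\F_p)$ are generated by elements of order $p$, and not all of them lie in $\cU$.
Take a finite $p$-group outside $\cU$ that is generated by elements of order $p$ and has least possible order.
It is not cyclic, so it has a minimal generating set $x_1, \dots, x_d$ of elements of order $p$ with $d \geq 2$.
By the Burnside basis theorem, the normal closures of $\{x_1\}$ and of $\{x_2, \dots, x_d\}$ are proper subgroups.
By minimality they lie in $\cU$.

So there are finite $p$-groups $L \notin \cU$ of the form $L = AB$ with $A, B \in \cU$ normal.
Choose one of least order, and take maximal subgroups $L_1 \geq A$ and $L_2 \geq B$.
They are distinct because $AB = L$.
Both $L_1 = A(B \cap L_1)$ and $L_2 = (A \cap L_2)B$ lie in $\cU$, by the choice of $L$.
\end{proof}

\begin{prop}
\label{prop:unstable}
Let $\cU$ be a proper variety, let $p \in \pi(\cU)$, and let $\cW$ have finite exponent.
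Suppose there are a finite group $G_1$ and an integer $m$ prime to $p$ such that $G_1^m \in \cW$ and $\cW(G_1)$ is a non-trivial $p$-group.
Then $\cU\cW$ is not detectable.
\end{prop}

\begin{proof}
Choose a power $n$ of $p$ such that $G_2 = \Z_n \notin \cW$, and put $\Gamma = G_1 \times G_2$.
Then $\cW(\Gamma) = \cW(G_1) \times \cW(G_2)$ is a product of two non-trivial finite $p$-groups, and
\[
\cW(\Gamma^m) \leq \cW(G_2), \qquad \cW(\Gamma^n) \leq \cW(G_1).
\]
Take $L$ and its maximal subgroups $L_1, L_2$ from Lemma~\ref{lem:two_maximal}, and put $N = L_1 \cap L_2$.
Then $L/N = L_1/N \times L_2/N$, with both factors of order $p$.
Map $\cW(\Gamma)$ onto $L/N$ by sending $\cW(G_2)$ onto $L_1/N$ and $\cW(G_1)$ onto $L_2/N$.

Let $F$ be the free group of countably infinite rank, and put
\[
H = \cW(F), \qquad H_1 = \cW(F^m), \qquad H_2 = \cW(F^n).
\]
A surjection $F \to \Gamma$ now gives a surjection $\varphi \colon H \to L/N$ with $\varphi(H_i) \leq L_i/N$ for $i = 1, 2$.
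The group $H$ is free.
It has infinite rank, because it contains a power subgroup of $F$ and so its image in $F/F'$ is not finitely generated.
Hence infinitely many elements of a basis of $H$ are sent by $\varphi$ to the same coset of $N$.
Lift $\varphi$ to a homomorphism $\psi \colon H \to L$ in such a way that these basis elements take every value in that coset.
The image of $\psi$ contains $N$, so $\psi$ is surjective, and $\psi(H_i) \leq L_i \in \cU$.

The subgroup $K = \cU(H_1)\,\cU(H_2)$ is normal in $F$ and lies in $\ker\psi$.
The group $G = F/K$ has $G^m, G^n \in \cU\cW$ by construction.
However $\cW(G) = H/K$ maps onto $L \notin \cU$, so $G \notin \cU\cW$.
\end{proof}

\begin{lem}
\label{lem:cancel}
If $\cX$ and $\cY$ are proper varieties and $\cX\cY$ is detectable, then $\cY$ is detectable.
\end{lem}

\begin{proof}
Put $\cY' = \cY\cB_m \cap \cY\cB_n$.
Then $\cX\cY \subseteq \cX\cY' \subseteq \cX\cY\cB_m \cap \cX\cY\cB_n = \cX\cY$, so $\cY' = \cY$ by Theorem~\ref{thm:monoid}.
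\end{proof}

\begin{thmB}
Let $k, e \geq 1$ and let $\cV_1, \dots, \cV_k$ be non-trivial locally nilpotent varieties.
Then $\cV_1 \cdots \cV_k \cB_e$ is detectable if and only if condition \eqref{eq:star} holds.
\end{thmB}

\begin{proof}
Proposition~\ref{prop:sufficient} gives one direction.
For the other, write $\cW_i = \cV_{i+1} \cdots \cV_k\cB_e$ as before, and suppose that the proper variety $\cW_0$ is detectable.
If some $\cV_j$ with $j \geq 2$ had infinite exponent, then $\cW_0$ would contain $\cA_p\cA$ for $p \in \pi(\cV_1)$, contrary to Theorem~\ref{thm:converse}.
So $\cW_i$ has finite exponent for $i \geq 1$.
Every $\cW_i$ is detectable, by Lemma~\ref{lem:cancel}.

Suppose that \eqref{eq:star} fails for $i$ and $p$.
Then $p \in \pi(\cV_i) \cap \pi(\cW_i)$, and there is a prime $q \neq p$ in $\pi(\cV_{i+1})$.
Let $Q$ be the largest cyclic $q$-group in $\cW_i$, and put $m = |Q|$.
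The subgroup $Z = \cW_{i+1}(Q)$ is non-trivial, since otherwise $\Z_{qm}$ would lie in $\cA_q\cW_{i+1} \subseteq \cW_i$.

Let $G_1 = \Z_p \wr Q$, with base group $B$.
Then $G_1^m \leq B \in \cW_i$, and $\cW_i(G_1) \leq B$ is a $p$-group.
The normal subgroup $\cW_{i+1}(G_1)$ contains $Z$, and hence contains $[B,Z]Z$.
This finite group is not nilpotent, as $[B,Z,Z] = [B,Z] \neq 1$.
So $\cW_{i+1}(G_1) \notin \cV_{i+1}$, that is, $\cW_i(G_1) \neq 1$.
By Proposition~\ref{prop:unstable}, the variety $\cW_{i-1} = \cV_i\cW_i$ is not detectable, a contradiction.
\end{proof}

\begin{rmk}
The same arguments give a criterion in which the right-hand factor is any locally finite variety $\cW$.
If $\cU$ is locally nilpotent, then $\cU\cW$ is detectable if and only if $\cW$ is detectable and is $p$-stable for all $p \in \pi(\cU)$.
Indeed, suppose that $G$ witnesses a failure of $p$-stability, and take a finitely generated subgroup $G_1 \notin \cW$.
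Then $\cW(G_1)$ has finite index in $G_1$, so it is finitely generated and hence finite.
Thus $G_1$ is finite and Proposition~\ref{prop:unstable} applies.
The rest is Lemma~\ref{lem:cancel} and Proposition~\ref{prop:extension}.
\end{rmk}

\section{Open problems}
\label{sec:problems}

We have not classified all detectable laws.
For solvable varieties, Corollary~\ref{cor:extent} confines the problem to subvarieties of $\cN_c\cB_e$, and Corollary~\ref{cor:finite} shows that a failure of detectability can always be found by searching through finite groups.

\begin{qn}
Is there an algorithm that decides whether a given finite set of laws, known to define a solvable variety, defines a detectable one?
\end{qn}

Theorem~\ref{thm:converse}, Corollary~\ref{cor:sparse_finite} and Proposition~\ref{prop:two_arrows} need no finiteness hypothesis on the variety.
The hypothesis in Theorem~\ref{thm:sparse} is used only to pass from finite groups to infinite ones.

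\begin{qn}
Is there a sparse variety that is not detectable?
\end{qn}

Finite Engel groups are nilpotent, so the $k$-Engel variety is sparse for every $k$.
A negative answer would therefore show that all Engel laws are detectable.
That is known for $k \leq 4$ \cite{Gar17}, and our results do not decide it for larger $k$.

\end{document}
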